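\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof that the Frankl--Pach upper bound is not tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a $(d+1)$-uniform set system on $n$ points be if it shatters no set of size $d+1$? Frankl and Pach proved in 1984 that it has at most $\binom{n}{d}$ members. Forty years later, Ge, Xu, Yip, Zhang and Zhao showed that this bound is never attained when $d\ge2$ and $n\ge 2d+2$, using multilinear polynomials and the Kruskal--Katona theorem.

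We give a one-page, self-contained proof of their theorem. It adds a nearest missing set to the system, and its only algebraic input is that a homogeneous linear system with more unknowns than equations has a nonzero solution.
\end{abstract}

\section{Introduction}
The \emph{Vapnik--Chervonenkis dimension} (\emph{VC-dimension}) measures the complexity of a set system by the patterns that it cuts out on small sets. It originated in learning theory and is now a standard parameter in extremal combinatorics.

\begin{defn}
Let $\cF$ be a set system and $S$ a set. The \emph{traces} of $\cF$ on $S$ are the sets $F\cap S$ with $F\in\cF$. We say that $\cF$ \emph{shatters} $S$ if every subset of $S$ is a trace. The \emph{VC-dimension} of $\cF$ is the maximum size of a shattered set.
\end{defn}

By the Sauer--Shelah lemma~\cite{Sauer,Shelah,VC}, a set system on $n$ points with VC-dimension at most $d$ has at most $\sum_{i=0}^{d}\binom{n}{i}$ members, and this is best possible. For uniform set systems the corresponding problem is still open. The classical estimate is the following.

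\begin{theorem}[Frankl and Pach~\cite{FP84}]\label{thm:FP}
For $n\ge d+1\ge 2$, every $\cF\subseteq\binom{[n]}{d+1}$ of VC-dimension at most $d$ satisfies $|\cF|\le\binom{n}{d}$.
\end{theorem}

Erd\H{o}s~\cite{Erdos} and Frankl and Pach~\cite{FP84} expected a star, which has $\binom{n-1}{d}$ members, to be optimal for large $n$. Later work has gone in two directions.
\begin{enumerate}[(1)]
\item Ahlswede and Khachatrian~\cite{AK} found examples with $\binom{n-1}{d}+\binom{n-4}{d-2}$ members. For $d\ge3$, still larger ones were recently constructed by Tran and Xu~\cite{TX} and by Zhao and Ge~\cite{ZGlift}.
\item For $n$ large in terms of $d$, Mubayi and Zhao~\cite{MZ} lowered the upper bound by $\Omega_d(\log n)$ when $d$ is a prime power. Chao, Xu, Yip and Zhang~\cite{CXYZ} obtained $\binom{n-1}{d}+o(n^{d-1})$ for every fixed $d\ge2$, and Yang and Yu~\cite{YY} reduced the error term to $O_d(n^{d-2})$.
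\end{enumerate}

The subject of this paper is an improvement that holds for all $n\ge 2d+2$. It was proved for $d\ge2$ by Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ}; the argument below covers $d=1$ as well.

\begin{theorem}\label{thm:Main}
For $d\ge1$ and $n\ge 2d+2$, every $\cF\subseteq\binom{[n]}{d+1}$ of VC-dimension at most $d$ satisfies $|\cF|<\binom{n}{d}$.
\end{theorem}

The range of $n$ cannot be extended to $n=2d+1$, since $\binom{[2d+1]}{d+1}$ has VC-dimension $d$ and size $\binom{2d+1}{d}$.

We know of two earlier proofs of Theorem~\ref{thm:Main} in its full range. The original one~\cite{GXYZZ} builds a linearly independent system of multilinear polynomials, tests one more polynomial against it by a block matrix computation, and concludes by double counting and the Kruskal--Katona theorem. The second is due to Zhao and Ge~\cite{ZG}, who deduce the theorem from a more general classification of the uniform set systems of bounded VC-dimension that are as large as their shadows. They compute explicit coefficients in a monomial basis, run a descent on missing traces, and apply the equality case of Katona's intersecting shadow theorem~\cite{Katona}.

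Our proof needs no polynomials, no matrix computation and no theorem on shadows. In Section~\ref{sec:WarmUp} we recall the linear algebra argument of Frankl and Pach, keeping track of which sets it shatters. In Section~\ref{sec:Main} we apply it to $\cF$ together with one missing set. The idea of testing a missing set comes from~\cite{GXYZZ}, and our Claim~\ref{claim:One} is essentially the case $|Z|=d$ of their Claim~3.1. What is new is the derivation of this claim without any calculation, and the choice of a \emph{nearest} missing set, which replaces the Kruskal--Katona theorem.

\medskip
\noindent\textbf{Notations.} We write $[n]=\{1,\ldots,n\}$. A \emph{$k$-set} is a subset of $[n]$ with $k$ elements, and $\binom{X}{k}$ is the family of $k$-element subsets of $X$.

\section{Warm-up: Frankl--Pach upper bound via a linear dependence}\label{sec:WarmUp}
The next lemma is what the inclusion matrix proof of Theorem~\ref{thm:FP} in~\cite{FP84} really shows; see also~\cite{FP83} on null designs. It contains Theorem~\ref{thm:FP}, and we include its proof.

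\begin{lemma}\label{lem:Self}
If $\cG\subseteq\binom{[n]}{d+1}$ and $|\cG|>\binom{n}{d}$, then some nonempty $\cH\subseteq\cG$ shatters each of its own members.
\end{lemma}

\begin{proof}
For real unknowns $c_A$ indexed by $A\in\cG$, put $w(S)=\sum_{A\supseteq S}c_A$. The equations $w(T)=0$, one for each $d$-set $T$, are fewer than the unknowns, so they have a nonzero solution. Fix one, and let $\cH=\{A\in\cG:c_A\ne0\}$.

If $|S|\le d$, then summing the equations over all $d$-sets $T\supseteq S$ gives $(d+1-|S|)\,w(S)=0$, so $w(S)=0$. Hence, for $E\in\cH$ and $B\subseteq E$, inclusion--exclusion gives
\begin{equation}\label{eq:IE}
\sum_{A:\,A\cap E=B}c_A=\sum_{B\subseteq S\subseteq E}(-1)^{|S\setminus B|}\,w(S)=(-1)^{|E\setminus B|}\,w(E).
\end{equation}
Since $w(E)=c_E\neq0$, some $A\in\cH$ satisfies $A\cap E=B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Main}
Suppose that $\cF\subseteq\binom{[n]}{d+1}$ shatters no $(d+1)$-set and that $|\cF|\ge\binom{n}{d}$. Call a $(d+1)$-set \emph{missing} if it is not a member of $\cF$. Missing sets exist, because for $n\ge2d+2$ the complete system $\binom{[n]}{d+1}$ shatters every $(d+1)$-set.

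\subsection{Adding a missing set}
\begin{claim}\label{claim:One}
If $Y$ is missing and $T\in\binom{Y}{d}$, then exactly one member of $\cF$ contains $T$.
\end{claim}

\begin{poc}
Apply Lemma~\ref{lem:Self} to $\cF\cup\{Y\}$. The resulting system $\cH$ shatters a $(d+1)$-set, so $\cH\not\subseteq\cF$, that is, $Y\in\cH$. Thus $\cH$ shatters $Y$, and some $G\in\cH$ has $G\cap Y=T$. As $G\neq Y$, we have $G\in\cF$.

Now $G$, being in $\cH$, is shattered by $\cF\cup\{Y\}$, but it is not shattered by $\cF$. Therefore $Y\cap G=T$ is not a trace of $\cF$ on $G$. Any other member of $\cF$ containing $T$ would give exactly this trace.
\end{poc}

\subsection{Impossibility via a nearest missing set}
\begin{claim}\label{claim:Own}
Every $F\in\cF$ contains a $d$-set $T_F$ that lies in no other member of $\cF$.
\end{claim}

\begin{poc}
Choose a missing set $Y$ with $|Y\cap F|$ as large as possible. Take $y\in Y\setminus F$ and put $T_F=Y\setminus\{y\}$. For each $a\in F\setminus T_F$, the set $T_F\cup\{a\}$ meets $F$ in more points than $Y$ does, so it belongs to $\cF$. By Claim~\ref{claim:One} there is at most one such $a$. Hence $T_F\subseteq F$, and by the same claim no other member contains $T_F$.
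\end{poc}

By Claim~\ref{claim:Own}, the map $F\mapsto T_F$ is an injection from $\cF$ to $\binom{[n]}{d}$. It is not onto: a member $F$ has $d+1\ge2$ subsets of size $d$, and $T_F$ is the only one of them in the image. So $|\cF|<\binom{n}{d}$, a contradiction. Theorem~\ref{thm:Main} follows.\qed

\section{Concluding remarks}
The hypothesis $n\ge2d+2$ served only to provide a missing set. The same phenomenon occurs in every uniformity $r>d$, where Frankl and Pach~\cite{FP84} also proved the bound $\binom{n}{d}$. An improvement in this setting was asked for in~\cite{GXYZZ} and obtained by Zhao and Ge~\cite[Corollary~1.3]{ZG}. Although this is not needed for Theorem~\ref{thm:Main}, we note that the method above gives a short proof of their result too.

\begin{prop}[\cite{ZG}]
For $n\ge r>d\ge1$, every $\cF\subsetneq\binom{[n]}{r}$ of VC-dimension at most $d$ satisfies $|\cF|<\binom{n}{d}$.
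\end{prop}

\begin{proof}
Suppose that $|\cF|\ge\binom{n}{d}$, and consider any $r$-set $Y\notin\cF$. As in Lemma~\ref{lem:Self}, there are numbers $c_A$ for $A\in\cF\cup\{Y\}$, not all zero, with $w(S)=0$ whenever $|S|\le d$; the factor $d+1-|S|$ becomes $\binom{r-|S|}{d-|S|}$. Call $E$ \emph{critical} if it is inclusion-minimal with $w(E)\ne0$. Critical sets exist since $w(A)=c_A$.

Identity~\eqref{eq:IE} holds for every critical $E$, so $\cF\cup\{Y\}$ shatters $E$. Thus $\cF$ misses at most one trace on $E$ and shatters all proper subsets of $E$, which forces $|E|=d+1$. It follows that $Y\cap E$ is not a trace of $\cF$ on $E$, and taking $B=Y\cap E$ in~\eqref{eq:IE} gives $c_Y=(-1)^{|E\setminus Y|}w(E)\neq0$. Every $d$-set $T$ satisfies $\sum_{v\notin T}w(T\cup\{v\})=(r-d)w(T)=0$, so comparing signs yields the following.
\begin{enumerate}
\item[$(*)$] If $|T|=d$ and $T\cup\{u\}$ is critical, then so is some $T\cup\{v\}$ with exactly one of $u,v$ in $Y$.
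\end{enumerate}
Call a $(d+1)$-set \emph{uncovered} if no member of $\cF$ contains it. By $(*)$, a critical set $E$ with $|E\cap Y|$ maximum lies inside $Y$, and hence is uncovered. So uncovered sets exist.

Next, if $|T|=d$ and $T\cup\{u\}$ is uncovered, then at most one member of $\cF$ contains $T$. Otherwise the intersection $K$ of all members containing $T$ has fewer than $r$ elements, and we can choose an $r$-set $Y\supseteq K\cup\{u\}$. Then $Y\notin\cF$, and for this choice of $Y$ we have $w(T\cup\{u\})=c_Y\ne0$. By $(*)$, some $T\cup\{v\}$ with $v\notin Y$ is critical. Thus $T$ is not a trace of $\cF$ on $T\cup\{v\}$, which means that $v\in K\subseteq Y$, a contradiction.

Finally, given $F\in\cF$, choose an uncovered set $D$ with $|D\cap F|$ maximum, take $u\in D\setminus F$, and put $T_F=D\setminus\{u\}$. For each $a\in F\setminus T_F$, some member of $\cF$ contains $T_F\cup\{a\}$. By the previous paragraph this member is the same for all $a$, so it is $F$, and no other member contains $T_F$. As in Section~\ref{sec:Main}, the map $F\mapsto T_F$ is injective and not onto $\binom{[n]}{d}$, a contradiction.
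\end{proof}

Our argument does not recover the full shadow classification of~\cite{ZG}, because adding a missing set may enlarge the shadow. It would be interesting to know whether that result has an equally short proof, and whether adding many missing sets at once gives a substantial improvement of Theorem~\ref{thm:Main} throughout the range $n\ge2d+2$.

\end{document}
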